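\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
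\newcommand{\wt}{\widetilde}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[Stein inequalities in the Arveson space]{Stein inequalities and finite-dimensional observability-operator ranges in the Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a linear system evolving along a free semigroup, output stability is equivalent to solvability of a Stein inequality, and the observability gramian is the minimal solution. Ball, Bolotnikov and Fang carried this theory, and the description of observability-operator ranges that goes with it, over to the Arveson space under commutativity or contractivity hypotheses. We remove these hypotheses by passing to a larger state space, and we determine how large it must be for a finite-dimensional system. If the poles of the outputs avoid the ball of radius $1+\eps$ in $\C^d$, then the abelianized gramian is recovered within a factor $1+\delta$ from a Stein equation of size $O(\eps^{-(d-1)/2}\log^d(1/\eps\delta))$. Equivalently, the outputs lie in a space of this dimension which has a contractive solution of the Gleason problem and nearly reproduces their Arveson norms. The power of $\eps$ is optimal for every $\delta$, and the whole bound is optimal up to a constant factor for $\delta\le\eps^{5d}$.
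\end{abstract}

\maketitle

\section{Introduction}

Let $\cX$ and $\cY$ be Hilbert spaces, let $C\in\cL(\cX,\cY)$, and let $\bA=(A_1,\dots,A_d)$ be a tuple of bounded operators on $\cX$. The pair $(C,\bA)$ defines two Fornasini--Marchesini systems with zero input. One evolves along the free semigroup $\cF_d$ and the other along ${\mathbb Z}_+^d$:
$$
\left\{\begin{array}{l}x(jv)=A_jx(v),\\ y(v)=Cx(v),\end{array}\right.
\qquad
\left\{\begin{array}{l}x(\bn)=\sum_jA_jx(\bn-e_j),\\ y(\bn)=Cx(\bn).\end{array}\right.
$$
Write $A(\lam)=\sum_j\lam_jA_j$, and $\bA^v=A_{i_N}\cdots A_{i_1}$ for a word $v=i_N\cdots i_1$. In the frequency domain the corresponding observability operators are
$$
\cO_{C,\bA}x=\sum_{v\in\cF_d}(C\bA^vx)z^v,\qquad
\cO^{\ba}_{C,\bA}x=C(I-A(\lam))^{-1}x,
$$
where the $z_j$ are noncommuting indeterminates and $\lam\in\C^d$.

The pair is \emph{output-stable} if $\cO_{C,\bA}$ is bounded into the Fock space $H^2_\cY(\cF_d)$ of series with square-summable coefficients. It is \emph{$\ba$-output-stable} if $\cO^\ba_{C,\bA}$ is bounded into the Arveson space $\cH_\cY(k_d)$ on the unit ball $\B^d$, where
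$$
\Big\|\sum f_\bn\lam^\bn\Big\|^2=\sum\frac{\bn!}{|\bn|!}\|f_\bn\|^2.
$$
The gramians are $\cG_{C,\bA}=\cO_{C,\bA}^*\cO_{C,\bA}$ and $\cG^\ba_{C,\bA}=\cO^{\ba*}_{C,\bA}\cO^\ba_{C,\bA}$. We denote multiplication by $\lam_j$ on the Arveson space by $M_j$, and evaluation at the origin by $E$.

Let $\cM$ be a Hilbert space of $\cY$-valued functions holomorphic near $0$, on which $E$ is bounded. A tuple $\bT\in\cL(\cM)^d$ \emph{solves the Gleason problem} if $f-f(0)=\sum_j\lam_jT_jf$ for all $f\in\cM$. The solution is \emph{contractive} if
\begin{equation}\label{dq}
\sum_{j=1}^d\|T_jf\|_\cM^2\le\|f\|_\cM^2-\|f(0)\|^2\qquad(f\in\cM).
\end{equation}
Our starting point is the following theorem of Ball, Bolotnikov and Fang \cite[Theorems 2.2 and 3.20--3.22, Proposition 3.8]{BBF}.

\begin{theorem}\label{T:BBF}
\begin{enumerate}
\item The pair $(C,\bA)$ is output-stable if and only if
\begin{equation}\label{stein}
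H-\sum_{j=1}^dA_j^*HA_j\ge C^*C
\end{equation}
has a solution $H\ge0$. Then $\cG_{C,\bA}$ is the minimal such solution, and it satisfies \eqref{stein} with equality.
\item An output-stable pair is $\ba$-output-stable and $\cG^\ba_{C,\bA}\le\cG_{C,\bA}$. Equality holds if and only if $C\bA^v$ is unchanged by permutations of the letters of $v$.
\item The spaces with a contractive solution of the Gleason problem are the spaces $\Ran\cO^\ba_{C,\bA}$, with the lifted norm, for which $H=I$ solves \eqref{stein}. They are contractively included in $\cH_\cY(k_d)$. If the inclusion is isometric, then the space is invariant under $M_1^*,\dots,M_d^*$.
\end{enumerate}
\end{theorem}

Part (1) has since been extended to weighted Fock spaces \cite{BB}. In the Arveson space the theorem is incomplete when the $A_j$ do not commute. An $\ba$-output-stable pair need not be output-stable \cite[Example 3.9]{BBF}, and $\cG^\ba_{C,\bA}$ satisfies \eqref{stein} with the inequality reversed \cite[Proposition 3.3]{BBF}. Thus \cite{BBF} leaves both $\ba$-output stability and $\cG^\ba_{C,\bA}$ without a Stein characterization. Our first result supplies one. Put
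$$
A_\otimes=\sum_{j=1}^dA_j\otimes M_j\in\cL(\cX\otimes\cH(k_d)),\qquad C_\otimes=C\otimes I,\qquad\iota x=x\otimes1.
$$

\begin{theorem}\label{T:stein}
Let $(C,\bA)$ be an arbitrary output pair.
\begin{enumerate}
\item The pair is $\ba$-output-stable if and only if
\begin{equation}\label{stein2}
H-A_\otimes^*HA_\otimes\ge C_\otimes^*C_\otimes
\end{equation}
has a bounded solution $H\ge0$.
\item In this case there is a minimal such solution $H_{\min}$. It satisfies \eqref{stein2} with equality, and
$$
\iota^*H_{\min}\iota=\cG^\ba_{C,\bA},\qquad H_{\min}\le\cG^\ba_{C,\bA}\otimes I.
$$
\item For $H_0\ge0$, the operator $H_0\otimes I$ solves \eqref{stein2} if and only if $H_0$ solves \eqref{stein}.
\item Let $\bT$ be any solution of the Gleason problem on $\cM$. Then $\cM$ is contractively included in $\cH_\cY(k_d)$ if and only if \eqref{stein2} for the pair $(E,\bT)$ has a solution with $0\le H\le I$.
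\end{enumerate}
\end{theorem}

The inequality \eqref{stein2} is infinite-dimensional even when the $A_j$ are matrices. The main problem of this paper is whether a finite inequality of the original form \eqref{stein} can do the same job, and how large it has to be.

\begin{definition}
A \emph{stable model} of $(C,\bA)$ is an output-stable pair $(\wt C,\wt\bA)$ on a space $\wt\cX$, together with $J\in\cL(\cX,\wt\cX)$, such that $\cO^\ba_{\wt C,\wt\bA}J=\cO^\ba_{C,\bA}$. Its \emph{dimension} is $\dim\wt\cX$. It has \emph{accuracy} $\delta$ if
\begin{equation}\label{acc}
\cG^\ba_{C,\bA}\le J^*\cG_{\wt C,\wt\bA}J\le(1+\delta)\,\cG^\ba_{C,\bA}.
\end{equation}
\end{definition}

The first inequality in \eqref{acc} is automatic by Theorem \ref{T:BBF}(2). Suppose that a finite-dimensional space $\cM\supset\Ran\cO^\ba_{C,\bA}$ has a contractive solution $\bT$ of the Gleason problem. Then $(E,\bT)$, with $J=\cO^\ba_{C,\bA}$, is a stable model whose gramian is at most $I$. It has accuracy $\delta$ if $\|f\|^2_\cM\le(1+\delta)\|f\|^2$ on $\Ran\cO^\ba_{C,\bA}$. Here and below, an unmarked norm of a function is its Arveson norm. We state the upper bound for such spaces and the lower bound for models, so that each holds in both settings.

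\begin{theorem}\label{T:upper}
Let $d\ge2$ and $\dim\cX\le n<\infty$, and let $F$ be the rational function $C(I-A(\lam))^{-1}$.
\begin{enumerate}
\item The pair $(C,\bA)$ has a finite-dimensional stable model if and only if $F$ is holomorphic near the closed unit ball.
\item Let $\eps,\delta\in(0,\frac12]$, and let $F$ be holomorphic for $|\lam|<1+\eps$. Then $\Ran\cO^\ba_{C,\bA}$ is contained in a Hilbert space $\cM$ of rational functions with
\begin{equation}\label{dim}
\dim\cM\le K\,\eps^{-(d-1)/2}\Big(\log\frac1{\eps\delta}\Big)^d,\qquad K=K(n,d),
\end{equation}
on which the Gleason problem has a solution satisfying \eqref{dq} with equality, and such that
$$
\|f\|^2\le\|f\|_\cM^2\le(1+\delta)\|f\|^2\qquad\text{for all }f\in\cM.
$$
In particular, $(C,\bA)$ has a stable model of accuracy $\delta$ whose dimension obeys \eqref{dim}.
\end{enumerate}
\end{theorem}

The constant $K$ does not depend on the norms of the $A_j$ or on the singularities of the polar set of $F$.

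\begin{theorem}\label{T:lower}
Let $d\ge2$. There is $c=c(d)>0$ such that for every $\eps\in(0,\frac12]$ there is a pair $(C,\bA)$, with $\dim\cX\le d+3$, $\cY=\C$ and $F$ holomorphic for $|\lam|<1+\eps$, having the following properties.
\begin{enumerate}
\item Every stable model has dimension at least $c\,\eps^{-(d-1)/2}$.
\item Every stable model of accuracy $\delta\le\eps^{5d}$ has dimension at least
$$
c\,\eps^{-(d-1)/2}\big(\log(1/\delta)\big)^d.
$$
\end{enumerate}
\end{theorem}

Thus, for fixed $n\ge d+3$ and $\delta\le\eps^{5d}$, the dimension needed in the worst case has exact order $\eps^{-(d-1)/2}\log^d(1/\delta)$. For larger $\delta$ the two bounds differ by a factor $O(\log^d(1/\eps))$, and we have not closed that gap. We make no claim about the optimal dependence on $n$.

The closest earlier results are qualitative. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW} proved that a rational function regular on the closed ball, with multiplier norm less than one, has a finite-dimensional contractive realization. Their separation argument gives no bound on the dimension. Jury, Martin and Shamovich \cite{JMS} proved that a noncommutative rational function in the Fock space is regular on the closed row ball. These two results contain Theorem \ref{T:upper}(1) in substance. The new points are Theorem \ref{T:stein}, the simultaneous control of dimension and gramian, and the matching lower bound. Enlarging the state space to make a Lyapunov test exact is a known idea for two-dimensional systems on the bidisk \cite{Bliman}.

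The proofs use several classical ideas: Fantappi\`e representations \cite{APS}, expansion at the points of a hyperbolic lattice \cite{CR}, rational approximation with clustered poles \cite{Newman}, and the Hankel rank of a realization \cite{Fliess}. The exponent $(d-1)/2$ reflects the fact that a polynomial with no zeros in $\B^d$ can vanish on the sphere only along a set of real dimension at most $d-1$; see \cite{KPS,VWZ} for the structure of such sets. Lemma \ref{L:directions} is a uniform metric form of this fact.

The paper is organized as follows. Section \ref{S:stein} treats Stein equations for arbitrary tuples and proves Theorem \ref{T:stein}. Section \ref{S:upper} constructs the finite-dimensional range spaces of Theorem \ref{T:upper}. Section \ref{S:lower} proves Theorem \ref{T:lower}.

\section{Output stability and Stein equations: arbitrary operator-tuples}\label{S:stein}

\subsection{Abelianization and symmetrization}
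Let $\Pi\colon H^2_\cY(\cF_d)\to\cH_\cY(k_d)$ be the map which replaces $z_j$ by $\lam_j$. It is a coisometry \cite[Section 3.1]{BBF}, it respects products, and $\Pi\cO_{C,\bA}=\cO^\ba_{C,\bA}$. Its adjoint $\Sigma$ is an isometry. It sends $\lam^\bn$ to the average of the monomials $z^v$ with $\Pi z^v=\lam^\bn$. Since $M_j^*\lam^\bn=\frac{n_j}{|\bn|}\lam^{\bn-e_j}$, one checks on monomials that
\begin{equation}\label{sigma}
\Sigma f=f(0)+\sum_{j=1}^d(\Sigma M_j^*f)z_j.
\end{equation}

A word has at most one initial segment of a given length. So if $U,U'$ are homogeneous of the same degree, then in the Fock space
\begin{equation}\label{tensor}
\langle UV,U'V'\rangle=\langle U,U'\rangle\langle V,V'\rangle.
\end{equation}
For a scalar function $h$ with homogeneous expansion $\sum h_k$, put $\|h\|_1=\sum_k\|h_k\|$. From \eqref{tensor} and $hf=\Pi(\Sigma h\cdot\Sigma f)$ we get
\begin{equation}\label{mult}
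\|\Sigma h\cdot V\|\le\|h\|_1\|V\|,\qquad\|hf\|\le\|h\|_1\|f\|.
\end{equation}
Finally, let $\sigma$ be normalized surface measure on $\partial\B^d$. For $h$ homogeneous of degree $k$, \cite[Proposition 1.4.9]{Rudin} gives
\begin{equation}\label{sphere}
\|h\|^2=\binom{k+d-1}{d-1}\int|h|^2\,d\sigma.
\end{equation}

\subsection{The Stein theorem}
Put $F_k(\lam)=CA(\lam)^k$, so that $\|\cO^\ba_{C,\bA}x\|^2=\sum_k\|F_kx\|^2$. The operator $C_\otimes A_\otimes^k$ is multiplication by $F_k$.

\begin{proof}[Proof of (1) and (2) in Theorem \ref{T:stein}]
Apply Theorem \ref{T:BBF}(1), with $d=1$, to the pair $(C_\otimes,A_\otimes)$. It shows that \eqref{stein2} has a solution $H\ge0$ if and only if
$$
H_{\min}=\sum_kA_\otimes^{*k}C_\otimes^*C_\otimes A_\otimes^k
$$
converges strongly. In that case $H_{\min}$ is the minimal solution and gives equality. Moreover $\langle H_{\min}\iota x,\iota x\rangle=\sum_k\|F_kx\|^2$, so the pair is $\ba$-output-stable and $\iota^*H_{\min}\iota=\cG^\ba_{C,\bA}$.

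Conversely, let the pair be $\ba$-output-stable. Consider a finite sum $g=\sum x_\bn\otimes b_\bn$, where the $b_\bn$ are the normalized monomials. Then
$$
F_kg=\Pi\Big(\sum_\bn\Sigma(F_kx_\bn)\cdot\Sigma b_\bn\Big),
$$
and the terms in parentheses are orthogonal by \eqref{tensor}. Hence $\|F_kg\|^2\le\sum_\bn\|F_kx_\bn\|^2$. Summing over $k$ gives
$$
\sum_k\|C_\otimes A_\otimes^kg\|^2\le\langle(\cG^\ba_{C,\bA}\otimes I)g,g\rangle.
$$
So the series converges and $H_{\min}\le\cG^\ba_{C,\bA}\otimes I$.
\end{proof}

\begin{proof}[Proof of (3) and (4)]
Since $(M_1,\dots,M_d)$ is a row contraction,
$$
\|(H_0^{1/2}\otimes I)A_\otimes g\|^2\le\sum_j\|(H_0^{1/2}A_j\otimes I)g\|^2,
$$
with equality when $g$ is constant. This proves (3).

Iterating the Gleason identity shows that $\cO^\ba_{E,\bT}f=f$ for $f\in\cM$. So contractive inclusion means that $(E,\bT)$ is $\ba$-output-stable with $\cG^\ba_{E,\bT}\le I$. By (1) and (2), this is equivalent to $H_{\min}\le I$.
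\end{proof}

\begin{example}
Let $d=2$ and $f=\lam_2^2/(1-\lam_1)$. Then $\|f\|^2=\sum_k\frac2{(k+1)(k+2)}=2$. The identity $f=\lam_1f+\lam_2\cdot\lam_2$ yields a solution $\bT$ of the Gleason problem on the span of $1,\lam_2,f$. The three-dimensional pair $(E,\bT)$ is $\ba$-output-stable, so \eqref{stein2} is solvable. But $f$ is singular at $(1,0)$, and by Theorem \ref{T:upper}(1) the pair has no finite-dimensional stable model. Thus an infinite-dimensional state space cannot be avoided in Theorem \ref{T:stein}.
\end{example}

\subsection{Normalized models}
Let $(\wt C,\wt\bA,J)$ be a stable model of finite dimension. The kernel of $\cG_{\wt C,\wt\bA}$ is invariant under each $\wt A_j$ and is annihilated by $\wt C$. Pass to the quotient by this kernel, with the inner product defined by the gramian. This does not increase the dimension and does not change $J^*\cG_{\wt C,\wt\bA}J$. The new gramian is $I$, and so
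\begin{equation}\label{normal}
\sum_{|v|=k}\|\wt\bA^vx\|^2=\sum_{|v|\ge k}\|\wt C\wt\bA^vx\|^2\le\|x\|^2.
\end{equation}
The middle expression tends to $0$ as $k\to\infty$.

\begin{proof}[Proof of necessity in Theorem \ref{T:upper}(1)]
For $|\lam|\le1$, the Cauchy--Schwarz inequality gives $\|\wt A(\lam)^kx\|^2\le\sum_{|v|=k}\|\wt\bA^vx\|^2\to0$. So $I-\wt A(\lam)$ is invertible on the closed ball, and $F=\wt C(I-\wt A(\lam))^{-1}J$ is holomorphic near it.
\end{proof}

Sufficiency follows from part (2), to which we now turn.

\section{Observability-operator range spaces of finite dimension}\label{S:upper}

We shall write $F$ as a quotient of two functions from a small backward-shift-invariant subspace, with denominator close to $1$. The subspace is spanned by derivatives of kernel functions at points near the reflection of the polar set in the sphere. We begin by counting these points.

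In this section $d\ge2$, $n\ge1$, and $K$ denotes constants depending only on $n$ and $d$. We fix a polynomial $p$ of degree at most $n$, with $p(0)=1$ and no zeros in $\B^d$, and write
$$
p(\tau\lam)=\prod_{i=1}^n(1-\tau\mu_i(\lam))\qquad(\tau\in\C).
$$
The unordered $n$-tuple $(\mu_i(\lam))$ is homogeneous of degree one in $\lam$, and $|\mu_i(\lam)|\le|\lam|$. With $\partial_v$ denoting the holomorphic derivative in the direction $v$, we have
\begin{equation}\label{radial}
-\frac{\partial_\lam p(\lam)}{p(\lam)}=\sum_{i=1}^n\frac{\mu_i(\lam)}{1-\mu_i(\lam)}.
\end{equation}

\subsection{Zeros near the sphere}

\begin{lemma}\label{L:directions}
For $t>0$, let $D_t=\{\zeta\in\partial\B^d:\max_i|\mu_i(\zeta)|\ge1-t\}$. Then $\sigma(D_t)\le Kt^{(d-1)/2}$.
\end{lemma}

\begin{proof}
We may assume that $t\le1/(4n)$. Let $V$ be the zero set of $p$, and let $V_t=\{\lam\in V:|\lam|\le(1-t)^{-1}\}$. The sets $V_t$ and $D_t$ have the same image under the projection $\pi$ to ${\mathbb P}^{d-1}$. So it suffices to bound the Fubini--Study volume of $\pi(V_t)$.

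Put $r=(1-t)^2$ and $y=r\lam$. Let $\lam\in V_t$. Then $1-|y|^2\ge t$, and one of the $\mu_i(y)$ equals $r$. Every term in \eqref{radial} has real part greater than $-\frac12$, so
$$
\Big|\frac{\partial_yp(y)}{p(y)}\Big|\ge\frac r{1-r}-\frac{n-1}2\ge\frac1{2t}-n\ge\frac1{4t}.
$$
If $v\perp y$ is a unit vector, the polynomial $\tau\mapsto p(y+\tau v)$ has no zeros for $|\tau|<\sqrt t$. Hence $|\partial_vp(y)/p(y)|\le n/\sqrt t$.

Define a matrix function $P$, holomorphic near $V_t$, by
$$
P(\lam)v=\frac{\partial_vp(y)}{\partial_yp(y)}\,y,\qquad y=r\lam.
$$
It is an idempotent with range $\C\lam$. By the two estimates above, for $\lam\in V_t$ it differs from the orthogonal projection onto $\C\lam$ by at most $4n\sqrt t$ in Hilbert--Schmidt norm.

Choose an orthonormal basis $(B_\alpha)$ of the $d\times d$ matrices consisting of Hermitian matrices, and put $x_\alpha=\operatorname{tr}(B_\alpha P)$. Each $x_\alpha$ is a quotient of polynomials of degree at most $n$. On $V_t$ it takes values in the rectangle
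$$
Q=\{|\operatorname{Re}x|\le1+4n\sqrt t,\ |\operatorname{Im}x|\le4n\sqrt t\},
$$
whose area satisfies $|Q|\le K\sqrt t$.

Differentiating $P(\lam)\lam=\lam$ gives $(\partial_vP)\lam=v-Pv$. Therefore
$$
\sum_\alpha|\partial_vx_\alpha|^2\ge\frac{|v-Pv|^2}{|\lam|^2}\ge\frac{\operatorname{dist}(v,\C\lam)^2}{|\lam|^2}.
$$
The right side is the pullback under $\pi$ of the Fubini--Study metric. Restrict both Hermitian forms to the regular part of $V$ and take determinants. By the Cauchy--Binet formula, the real Jacobian of $\pi$ is at most the sum of the real Jacobians of the maps $x_I=(x_\alpha)_{\alpha\in I}$ with $|I|=d-1$.

A regular point of $V$ at which $x_I$ has a given value and nonzero Jacobian is an isolated solution of $d$ polynomial equations of degree at most $n$. By B\'ezout's inequality \cite[Section 12.3]{Fulton} there are at most $n^d$ such points. By the area formula, the integral of the Jacobian of $x_I$ over the regular points in $V_t$ is thus at most $n^d|Q|^{d-1}$. The singular set of $V$ projects to a null set, and the lemma follows.
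\end{proof}

By \eqref{radial}, the positive function
$$
\Phi(w)=\sum_{i=1}^n\frac{1-|\mu_i(w)|^2}{|1-\mu_i(w)|^2}=\operatorname{Re}\Big(n-2\frac{\partial_wp(w)}{p(w)}\Big)
$$
is pluriharmonic in $\B^d$. For $0<\eps\le1$ define the compact set
$$
\Omega=\{w\in\B^d:\ 1-|w|^2\ge\eps/4,\ \ (1-|w|^2)\Phi(w)\ge1/4\}.
$$

\begin{lemma}\label{L:cover}
There are points $w_1,\dots,w_m\in\Omega$, with $m\le K\eps^{-(d-1)/2}$, and a Borel partition $\Omega=\bigcup_i\Omega_i$ such that
\begin{equation}\label{cell}
|\langle\lam,w-w_i\rangle|\le\tfrac14|1-\langle\lam,w_i\rangle|\qquad(w\in\Omega_i,\ |\lam|\le1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_b$ be the involutive automorphism of $\B^d$ exchanging $b$ and $0$, and let $\rho(b,w)=|\phi_b(w)|$ be the pseudohyperbolic metric. By \cite[Theorem 2.2.2]{Rudin}, for $|\lam|\le1$,
$$
\frac{1-\langle\lam,w\rangle}{1-\langle\lam,b\rangle}=\frac{1-\langle\phi_b(\lam),\phi_b(w)\rangle}{1-\langle b,\phi_b(w)\rangle},\qquad
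\frac{1-|w|^2}{1-|b|^2}=\frac{1-|\phi_b(w)|^2}{|1-\langle b,\phi_b(w)\rangle|^2}.
$$
Take a maximal $\frac19$-separated set $\{w_i\}$ in $\Omega$, and choose the partition so that $\rho(w_i,w)\le\frac19$ on $\Omega_i$. The first quotient differs from $1$ by at most $2\rho/(1-\rho)$, and this gives \eqref{cell}.

The open $\rho$-balls of radius $\frac1{18}$ about the $w_i$ are disjoint. They all have the same measure for the invariant measure $(1-|w|^2)^{-d-1}\,d\mathrm{vol}(w)$. On each ball, $1-|w|^2$ and $\Phi(w)$ are at least half their values at the center. This follows from the second identity and from Harnack's inequality for $\Phi\circ\phi_{w_i}$. So the balls lie in
$$
\Omega'=\{w:\ 1-|w|^2\ge\eps/8,\ \ (1-|w|^2)\Phi(w)\ge1/16\}.
$$

Suppose that $s\zeta\in\Omega'$, with $0<s<1$ and $|\zeta|=1$, and put $t=1-s^2$. Since $\Phi\le\sum_i2/|1-\mu_i|$, we have $|1-s\mu_i(\zeta)|\le32nt$ for some $i$. This forces $\zeta\in D_{32nt}$. On each circle $\{e^{i\theta}\zeta\}$, it also confines $\theta$ to a set of measure at most $Kt$. Lemma \ref{L:directions} now gives
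$$
\sigma\{\zeta:s\zeta\in\Omega'\}\le Kt^{(d+1)/2}.
$$
Hence the invariant measure of $\Omega'$ is at most
$$
K\int_{\eps/8}^1t^{(d+1)/2}\,t^{-d-1}\,dt\le K\eps^{-(d-1)/2},
$$
and the bound on $m$ follows.
\end{proof}

\subsection{Approximate inverses}
Put $a=n+d$, and let $(x)_k$ denote the rising factorial.

\begin{lemma}\label{L:measure}
If $p$ has no zeros for $|\lam|<1+\eps$, then there is a complex measure $\nu$ on $\Omega$, with $\|\nu\|\le K\eps^{-n}$, such that
$$
\frac1{p(\lam)}=\int_\Omega\frac{d\nu(w)}{(1-\langle\lam,w\rangle)^a}\qquad(|\lam|\le1).
$$
\end{lemma}

\begin{proof}
Let $1/p=\sum f_k$ be the homogeneous expansion. For $|\zeta|=1$ we have $|\mu_i(\zeta)|\le1-\eps/2$; we label these numbers measurably in $\zeta$. Let $\Gamma_\zeta$ be the oriented boundary of the union of the disks $|\mu-\mu_i(\zeta)|\le\eps/4$. On $\Gamma_\zeta$ consider the measure
$$
d\nu_\zeta(\mu)=\frac{\mu^{n-1}\,d\mu}{2\pi\sqrt{-1}\,\prod_i(\mu-\mu_i(\zeta))}.
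$$
Then $\|\nu_\zeta\|\le n(\eps/4)^{1-n}$. Expanding at $\mu=\infty$ shows that $\int\mu^k\,d\nu_\zeta=f_k(\zeta)$.

Let $\beta$ be the probability measure on $[0,1]$ with density proportional to $\tau^{d-1}(1-\tau)^{n-1}$. Its moments are $(d)_k/(a)_k$. Define $\nu$ as the image of $d\nu_\zeta(\mu)\,d\sigma(\zeta)\,d\beta(\tau)$ under the map $w=\tau\bar\mu\zeta$. By the Cauchy--Szeg\H{o} formula,
$$
\frac{(a)_k}{k!}\int\langle\lam,w\rangle^k\,d\nu(w)=\frac{(d)_k}{k!}\int f_k(\zeta)\langle\lam,\zeta\rangle^k\,d\sigma(\zeta)=f_k(\lam).
$$
Summation over $k$ gives the representation, once we know that $\nu$ is carried by $\Omega$.

Let $w=\tau\bar\mu\zeta$ with $|\mu-\mu_i(\zeta)|\le\eps/4$. Then $|w|\le1-\eps/4$, so $1-|w|^2\ge\eps/4$. By homogeneity, $\mu_i(w)=\tau\bar\mu\mu_i(\zeta)$, and therefore
$$
|1-\mu_i(w)|\le1-\tau|\mu|^2+\eps/4\le2(1-|w|^2).
$$
Also $1-|\mu_i(w)|^2\ge1-|w|^2$. The $i$-th term of $\Phi$ alone now shows that $w\in\Omega$.
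\end{proof}

\begin{proposition}\label{P:inverse}
Let $p$ have no zeros for $|\lam|<1+\eps$, where $0<\eps\le1$. There are points $w_1,\dots,w_m\in\B^d$, with $m\le K\eps^{-(d-1)/2}$, such that for every integer $L\ge1$ there is a function
\begin{equation}\label{g}
g(\lam)=\sum_{i=1}^m\frac{q_i(\lam)}{(1-\langle\lam,w_i\rangle)^{a+L}},\qquad\deg q_i\le L,
\end{equation}
with $g(0)=1$ and $\|1-pg\|_1\le K\eps^{-2a}2^{-L}$.
\end{proposition}

\begin{proof}
Put $R=1+\eps/2$. The polynomial $p_R(\lam)=p(R\lam)$ has no zeros for $|\lam|<1+\eps/3$. Apply Lemmas \ref{L:cover} and \ref{L:measure} to $p_R$, with $\eps/3$ in place of $\eps$. For $w\in\Omega_i$,
$$
\frac1{(1-\langle\lam,w\rangle)^a}=\sum_{l=0}^\infty\frac{(a)_l}{l!}\,\frac{\langle\lam,w-w_i\rangle^l}{(1-\langle\lam,w_i\rangle)^{a+l}}.
$$
By \eqref{cell}, the terms with $l>L$ add up to at most $K\eps^{-a}2^{-L}$ on the closed ball. Integrate the other terms against $\nu$ over $\Omega_i$, and sum over $i$. We obtain a function $g_R$ of the form \eqref{g} with $g_R(0)=\nu(\Omega)=1$. Since $|p_R|\le2^n$ on the closed ball, it satisfies $|1-p_Rg_R|\le K\eps^{-n-a}2^{-L}$ there.

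The function $g(\lam)=g_R(\lam/R)$ has the form \eqref{g}, with the points $w_i/R$. The same estimate holds for $\eta=1-pg$ on $|\lam|\le R$. By Cauchy's inequalities and \eqref{sphere},
$$
\|\eta\|_1\le K\eps^{-n-a}2^{-L}\sum_k\binom{k+d-1}{d-1}R^{-k}\le K\eps^{-n-a-d}2^{-L}.\qedhere
$$
\end{proof}

\subsection{Construction of the range space}

\begin{proof}[Proof of (2) in Theorem \ref{T:upper}]
Let $p$ be the least common denominator of the entries of $F$, normalized by $p(0)=1$. It divides $\det(I-A(\lam))$. By Cramer's rule, $p$ and $pF$ are polynomials of degree at most $n$. Since $F$ is holomorphic for $|\lam|<1+\eps$, the polynomial $p$ has no zeros there. The functions $Fx$ take values in $\cY_0=\Ran C$, which has dimension at most $n$.

Apply Proposition \ref{P:inverse} with an integer $L\le K\log(1/\eps\delta)$ so large that $\eta=1-pg$ satisfies
$$
\theta:=\|\eta\|_1\le\delta/6.
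$$
Note that $\eta(0)=0$. Let
$$
\cN_i=\Big\{\frac{q(\lam)}{(1-\langle\lam,w_i\rangle)^{a+L}}:\ \deg q<a+L\Big\},\qquad\cN=\C+\sum_{i=1}^m\cN_i.
$$
The space $\cN_i$ is spanned by the functions $\lam^\bn(1-\langle\lam,w_i\rangle)^{-|\bn|-1}$ with $|\bn|<a+L$. Up to constants, these represent the derivatives of order less than $a+L$ at $w_i$. So $\cN_i^\perp$ consists of the functions vanishing to order $a+L$ at $w_i$, and it is invariant under each $M_j$. Hence $\cN$ is invariant under each $M_j^*$. Since $n<a$, we have $qg\in\cN$ whenever $\deg q\le n$. In particular $\eta\in\cN$.

On $\wt\cX=\cN\otimes\cY_0$ define
$$
\wt A_ju=M_j^*u+(M_j^*\eta)\,u(0),\qquad Wu=(1-\Sigma\eta)^{-1}\Sigma u.
$$
By \eqref{mult}, $Wu$ lies in the Fock space and $\|Wu\|\le(1-\theta)^{-1}\|u\|$. Applying \eqref{sigma} to $u$ and to $\eta$, we find that
\begin{equation}\label{W}
\sum_j(W\wt A_ju)z_j=(1-\Sigma\eta)^{-1}\big(\Sigma u-u(0)+(\Sigma\eta)u(0)\big)=Wu-u(0).
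\end{equation}

Now set
$$
\cM=\Big\{\frac u{1-\eta}:u\in\wt\cX\Big\},\qquad\Big\|\frac u{1-\eta}\Big\|_\cM=\|Wu\|,\qquad T_j\frac u{1-\eta}=\frac{\wt A_ju}{1-\eta}.
$$
We have $\Pi Wu=u/(1-\eta)$. Applying $\Pi$ to \eqref{W} shows that $\bT$ solves the Gleason problem on $\cM$. Taking norms in \eqref{W} shows that \eqref{dq} holds with equality. For $f=u/(1-\eta)$, the inequalities \eqref{mult} give
$$
\|f\|\le\|Wu\|\le\frac{\|(1-\eta)f\|}{1-\theta}\le\frac{1+\theta}{1-\theta}\|f\|.
$$
Moreover $\big(\frac{1+\theta}{1-\theta}\big)^2\le1+6\theta\le1+\delta$.

For $x\in\cX$ we have $Fx=g\cdot(pFx)/(1-\eta)$, and $g\cdot(pFx)\in\wt\cX$. So $\cM$ contains $\Ran\cO^\ba_{C,\bA}$. Finally,
$$
\dim\cM\le n\Big(1+m\binom{a+L-1+d}{d}\Big)\le K\eps^{-(d-1)/2}L^d,
$$
which is \eqref{dim}.
\end{proof}

\section{Lower bounds for the state dimension}\label{S:lower}

In this section $K$ and $c$ denote positive constants depending only on $d\ge2$. Fix $\eps\in(0,\frac12]$ and put
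$$
r=\frac1{1+\eps},\qquad\chi=\lam_1^2+\dots+\lam_d^2,\qquad f=\frac Y{1-r^2\chi}.
$$
Here $Y=1$ if $d$ is even and $Y=\lam_1\lam_2$ if $d$ is odd. Let $e=\deg Y$. Since $f=Y+\sum_j\lam_j\cdot r^2\lam_jf$, the Gleason problem has a solution $\bA$ on the span $\cX$ of $f,\lam_1f,\dots,\lam_df,\lam_2,1$. We take $C=E$, so that $\cO^\ba_{C,\bA}$ is the inclusion of $\cX$. All functions in $\cX$ are holomorphic for $|\lam|<1+\eps$. This is the pair of Theorem \ref{T:lower}.

\subsection{Spherical harmonics and moments}
Let $\omega$ be normalized surface measure on the unit sphere of ${\mathbb R}^d$. The homogeneous polynomials of a given degree form the direct sum of the spaces $\{\chi^kh\}$, where $h$ runs over the homogeneous harmonic polynomials of degree $l$ and $2k+l$ is the given degree. This sum is orthogonal both in $\cH(k_d)$ and in $L^2(\omega)$, and
\begin{equation}\label{harm}
\|\chi^kh\|^2=c_{l,k}\|h\|^2_{L^2(\omega)},\qquad c_{l,k}=\frac{2^{2k+l}\,k!\,(d/2)_{k+l}}{(2k+l)!}.
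\end{equation}
To see this, use the Fischer inner product, in which $\lam^\bn$ has squared norm $\bn!$. On polynomials of degree $N$ it is $N!$ times the Arveson inner product. The Fischer adjoint of multiplication by $\chi$ is the Laplacian, and
$$
\Delta(\chi^kh)=4k(k+l+d/2-1)\chi^{k-1}h.
$$
This reduces everything to the case $k=0$, which is \cite[Theorem 5.14]{ABR}.

In particular,
$$
c_{0,k}=\frac{(d/2)_k}{(1/2)_k},\qquad c_{2,k}=\frac{(d/2)_{k+2}}{(k+1)(1/2)_{k+1}}.
$$
Both lie between $c(k+1)^{(d-1)/2}$ and $K(k+1)^{(d-1)/2}$.

\begin{lemma}\label{L:moment}
Let $U(x)=\sum U_kx^k$ be a polynomial which is divisible by $(1-x)^d$ and nonnegative on $[0,1]$. Then $\big|\sum_kU_kc_{e,k}\big|\ge c\int_{1/2}^1U(x)\,dx$.
\end{lemma}

\begin{proof}
Let $d$ be even. The beta integral gives
$$
\sum_kU_k\frac{\Gamma(k+d/2)}{\Gamma(k+d/2+s)}=\frac1{\Gamma(s)}\int_0^1U(x)x^{d/2-1}(1-x)^{s-1}\,dx
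$$
for $\operatorname{Re}s>0$, and by analytic continuation for $\operatorname{Re}s>-d$. Take $s=(1-d)/2$, which is not an integer. The left side is then a nonzero constant multiple of $\sum U_kc_{0,k}$, and the assertion follows.

Let $d$ be odd. Then $(k+1)c_{2,k}$ is a polynomial in $k$ of degree $(d+1)/2$, with value $d/2$ at $k=-1$. So $c_{2,k}-\frac d{2(k+1)}$ is a polynomial in $k$ of degree less than $d$. Since $\sum U_kk^i=0$ for $i<d$, we get $\sum U_kc_{2,k}=\frac d2\int_0^1U\,dx$.
\end{proof}

\subsection{Proof of the lower bounds}
Let $(\wt C,\wt\bA,J)$ be a stable model of dimension $N<\infty$, normalized as in \eqref{normal}.

\begin{proof}[Proof of (1) in Theorem \ref{T:lower}]
We have $f=\wt C(I-\wt A(\lam))^{-1}Jf$, and $Y$ is prime to $1-r^2\chi$. So $1-r^2\chi$ divides $\det(I-\wt A(\lam))$. Thus $\wt A(\zeta)$ has an eigenvalue of modulus $r|\chi(\zeta)|^{1/2}$ whenever $\chi(\zeta)\ne0$, and
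$$
\|\wt A(\zeta)^{2k}\|_{\rm HS}\ge r^{2k}|\chi(\zeta)|^k.
$$
Square this and integrate over $\partial\B^d$. By \eqref{sphere}, the contractivity of $\Pi$, and \eqref{normal},
$$
r^{4k}c_{0,k}=r^{4k}\|\chi^k\|^2\le\sum_{|v|=2k}\|\wt\bA^v\|_{\rm HS}^2\le N.
$$
Now take $k=\lceil1/\eps\rceil$.
\end{proof}

\begin{proof}[Proof of (2)]
Let the model have accuracy $\delta\le\eps^{5d}$, and put $\wt f=\cO_{\wt C,\wt\bA}Jf$. Since $\Pi\wt f=f$, the series $\wt f-\Sigma f$ is orthogonal to $\Sigma f$. Hence $\|\wt f-\Sigma f\|^2\le\delta\|f\|^2$.

\emph{Step 1: a rank argument.} Let $\cW$ be a space of polynomials with $\dim\cW>N$. The coefficient of $z^{vv'}$ in $\wt f$ is $\wt C\wt\bA^v\wt\bA^{v'}Jf$. So $N$ linear conditions on $\varphi\in\cW$ ensure that $\langle\Sigma\varphi\cdot\Sigma\psi,\wt f\rangle=0$ for all polynomials $\psi$. Choose a nonzero $\varphi$ satisfying them. Since $\langle\Sigma\varphi\cdot\Sigma\psi,\Sigma f\rangle=\langle\varphi\psi,f\rangle$, we obtain from \eqref{mult} that
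\begin{equation}\label{hankel}
|\langle\varphi\psi,f\rangle|\le\sqrt\delta\,\|f\|\,\|\varphi\|_1\|\psi\|\qquad\text{for all polynomials }\psi.
\end{equation}

\emph{Step 2: the test space.} Fix an integer $L\ge1$, and put $\kappa=\lceil2/\eps\rceil$ and $m=L\lceil\sqrt\kappa\,\rceil$. Then $m\le L\kappa$ and $m^2\le4L^2\kappa$. Let $\cE$ be the space of homogeneous polynomials of degree $2m$, with the inner product of $L^2(\omega)$.

The quadratic form $\int|h|^2Y^2\,d\omega$ on $\cE$ has its eigenvalues in $[0,1]$. Their mean is $\int Y^2\,d\omega$, because $\sum|h_i|^2$ is constant on the sphere for an orthonormal basis $(h_i)$. So there is a subspace $\cE_0$, with $\dim\cE_0\ge c\dim\cE$, on which $\int|h|^2Y^2\,d\omega\ge c\int|h|^2\,d\omega$. Let
$$
\cW=\Big\{\sum_{i=0}^{L-1}h_i\,\chi^{(L+i)\kappa}:\ h_i\in\cE_0\Big\}.
$$
The summands have distinct degrees, so
\begin{equation}\label{dimW}
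\dim\cW\ge cLm^{d-1}\ge cL^d\eps^{-(d-1)/2}.
\end{equation}

Suppose that $N<\dim\cW$, and let $\varphi=\sum h_i\chi^{(L+i)\kappa}$ be given by Step 1. Put
$$
S=\sum_i\|h_i\|^2_{L^2(\omega)}>0,\qquad\psi=\varphi^\sharp\,Y\,(1-\chi/r^2)^d,
$$
where $\varphi^\sharp$ is obtained by conjugating the coefficients of $\varphi$.

\emph{Step 3: the right side of \eqref{hankel}.} The $i$-th summand of $\varphi$ has degree $2k$, where $k=m+(L+i)\kappa\le3L\kappa$. Its harmonic components have degrees $2l$ with $l\le m$. Since $k-l\ge L\kappa$,
$$
\frac{c_{2l,k-l}}{c_{0,k}}=\frac{(k+d/2)_l}{(k-l+1)_l}\le\exp\frac{m(m+d)}{L\kappa}\le e^{KL}.
$$
By \eqref{harm}, $\|\varphi\|^2\le e^{KL}\kappa^{(d-1)/2}S$. Also $\|\varphi\|_1\le\sqrt L\,\|\varphi\|$, and $\|\psi\|\le K\|\varphi\|$ by \eqref{mult}. Finally,
$$
\|f\|^2\le\sum_kr^{4k}c_{e,k}\le K\kappa^{(d+1)/2}.
$$
So the right side of \eqref{hankel} is at most $\sqrt\delta\,e^{KL}\kappa^{(3d-1)/4}S$.

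\emph{Step 4: the left side of \eqref{hankel}.} The polynomial $\varphi\psi$ has homogeneous components only in the degrees $2k+e$ with $k\ge0$. Since $Y$ is real and harmonic, \eqref{harm} gives
$$
\langle\varphi\psi,f\rangle=\sum_kU_kc_{e,k},\qquad U_k=r^{2k}\int(\varphi\psi)_{2k+e}\,Y\,d\omega.
$$
Evaluating $\varphi\psi$ on the real sphere of radius $r\sqrt x$, we see that
$$
U(x)=\sum_kU_kx^k=(1-x)^d\int|\varphi(r\sqrt x\,\xi)|^2\,Y(\xi)^2\,d\omega(\xi).
$$
So Lemma \ref{L:moment} applies.

Consider the $x$ with $x^\kappa\in[\frac14,\frac12]$. They satisfy $x\ge\frac12$ and $1-x\ge1/(2\kappa)$. The variable $y=(r^2x)^\kappa$ then ranges over an interval $[\gamma,2\gamma]$ with $e^{-6}/4\le\gamma\le1/4$, and $dy\le\kappa\,dx$. Moreover,
$$
\varphi(r\sqrt x\,\xi)=y^{L+m/\kappa}\sum_ih_i(\xi)y^i,\qquad y^{L+m/\kappa}\ge y^{2L}\ge e^{-KL}.
$$
For fixed $y$ the sum $\sum_ih_iy^i$ lies in $\cE_0$. Hence
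$$
|\langle\varphi\psi,f\rangle|\ge e^{-KL}\kappa^{-d-1}\int\!\!\int_\gamma^{2\gamma}\Big|\sum_{i<L}h_i(\xi)y^i\Big|^2dy\,d\omega(\xi)\ge e^{-KL}\kappa^{-d-1}S.
$$
The last inequality holds because the orthonormal Legendre polynomials of degree less than $L$ on $[\gamma,2\gamma]$ have coefficients bounded by $e^{KL}$.

\emph{Step 5: conclusion.} Steps 3 and 4 give $\delta\ge e^{-KL}\eps^{(7d+3)/2}$. Since $\delta\le\eps^{5d}$ and $d\ge2$, we have $\eps^{(7d+3)/2}\ge\delta^{17/20}$. So $\delta^{3/20}\ge e^{-KL}$. We have shown that $N<\dim\cW$ implies $\log(1/\delta)\le K_0L$, for a constant $K_0=K_0(d)$.

If $\log(1/\delta)>K_0$, take for $L$ the largest integer less than $K_0^{-1}\log(1/\delta)$. Then $N\ge\dim\cW$, and \eqref{dimW} gives the required bound. If $\log(1/\delta)\le K_0$, the bound follows from part (1).
\end{proof}

\end{document}
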